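\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caS}{\mathcal S}
\newcommand{\vr}{\boldsymbol\varrho}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\rcL}{\rho_{\rm c}^{(\Lambda)}}

\begin{document}

\title[A short proof of infinite cycles]{A short proof of infinite cycles in spatial random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
A theorem of Betz and Ueltschi states that spatial random permutations with one-body weights develop macroscopic cycles at an explicit critical density.
We give a short proof that treats all densities at once.
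It uses the recursion for the partition functions and the pigeonhole principle.
For non-monotone jump weights in dimension one, the statement needs a further condition, which we show to be necessary and sufficient.
}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 60C05, 82B26.}
\end{quote}

{\footnotesize\tableofcontents}

\section{Introduction}

Place $N$ points $x_1,\dots,x_N$ in a box of volume $V$ in $\bbR^d$, and choose their positions and a permutation $\pi$ with probability density proportional to
\[
\exp\Bigl\{-\sum_{i=1}^N \xi(x_i-x_{\pi(i)})\Bigr\}.
\]
For $\xi(x)=|x|^2/4\beta$ this is Feynman's picture of the ideal Bose gas \cite{Fey}.
We ask how the points are shared between short and long cycles when $N,V\to\infty$ at fixed density $\rho=N/V$.

The answer is due to S\"ut\H o in the Gaussian case \cite{Suto1,Suto2}, and to Betz and Ueltschi when $\e{-\xi}$ has nonnegative Fourier transform \cite[Theorem 5.1]{BU1}.
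Short cycles take up all the points until a critical density $\rc$ is reached.
The excess goes into cycles of length of order $V$, and it is spread evenly over the lengths between $0$ and $(\rho-\rc)V$.

Several proofs are available.
The one in \cite{BU1} introduces occupation numbers of Fourier modes.
It finds the limit law of the zero mode by the Laplace transform method of Buffet and Pul\'e \cite{BP}, uses convexity of the free energy below $\rc$, and then controls the other modes.
Later works obtain finer results, such as the Poisson-Dirichlet law, under different hypotheses.
They proceed along the same route \cite{BU2}, by saddle point and singularity analysis \cite{BZ,EP}, or by conditioning a Poisson process of loops \cite{KVZ,Sun}.
Closest to the present article is S\"ut\H o's second treatment of the Gaussian case \cite[Section 2]{Suto3}.
It starts, as we do, from the recursion for the partition functions.
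It then evaluates their ratios through the limiting free energy, separately below and above $\rc$.

Our proof does not need the asymptotics of these ratios.
A cycle of length $j$ has a weight $t_j$, where $t_1\geq t_2\geq\dots\geq1$.
The expected number of points in such cycles is $t_jr_j$, where the ratio $r_j$ decreases from 1 to 0.
The inequality $r_j\leq1$ limits the capacity of the short cycles; this half of the argument is S\"ut\H o's \cite{Suto1,Suto2}.
The difficulty is to show that the capacity is actually used.
But a monotone sequence in $[0,1]$ is almost constant on one out of many consecutive blocks, and a single application of the recursion, at the start of that block, gives the matching bound.
This step appears to be new.
It involves no occupation numbers, generating functions or convexity, and it is the same below, at and above the critical density, whether the latter is finite or not.

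In Section \ref{secmodel} we recall the model and state the theorem.
Section \ref{secproof} contains the proof.
Two facts of Fourier analysis are taken for granted in \cite{BU1}, namely Poisson's formula and the convergence of the Riemann sums for $\rc$; we justify them in Appendix \ref{appsums}.
The second one can fail, but only for non-monotone $\xi$ in dimension one.
Appendix \ref{appone}, which the proof does not use, shows that the statement of \cite{BU1} then fails too.

\section{The one-body model}
\label{secmodel}

\subsection{Setting}

Let $\Lambda=[0,L)^d$, $V=L^d$, and $\Lambda^*=(\frac1L\bbZ)^d$.
The function $\xi:\bbR^d\to[0,\infty]$ is spherically symmetric, with $\xi(0)=0$.
We assume that $\e{-\xi}$ is continuous, that $C=\int\e{-\xi}$ is finite, and that
\begin{equation}
\varphi(k)=\e{-\varepsilon(k)}=\frac1C\int_{\bbR^d}\e{-2\pi\ii kx}\,\e{-\xi(x)}\dd x
\end{equation}
is nonnegative.
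As the Fourier transform of a probability density, $\varphi$ is continuous, $\varphi(0)=1$, and $\varphi(k)<1$ for $k\neq0$.
Periodic boundary conditions are imposed through
\begin{equation}
\label{periodise}
\e{-\xi_\Lambda(x)}=\sum_{y\in\bbZ^d}\e{-\xi(x-Ly)},
\end{equation}
where the sum is supposed to be finite, and $\xi_\Lambda\to\xi$ pointwise as $V\to\infty$.

This is the setting of \cite[Section 5.1]{BU1}.
The two properties of $\xi_\Lambda$ are stated there without proof, and we count them among the hypotheses.
Continuity is implicit there, since Fourier inversion is used pointwise; it is explicit in \cite{BU2}.

The expectation of a function $\theta$ on the symmetric group $\caS_N$ is
\begin{equation}
\label{expectation}
E_{\Lambda,N}(\theta)=\frac1{Z(\Lambda,N)\,N!}\sum_{\pi\in\caS_N}\theta(\pi)\int_{\Lambda^N}\prod_{i=1}^N\e{-\xi_\Lambda(x_i-x_{\pi(i)})}\dd x_1\cdots\dd x_N,
\end{equation}
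with $Z(\Lambda,N)$ the normalisation.
Writing $\ell_i(\pi)$ for the length of the cycle through $i$, we set
\[
\vr_{m,n}(\pi)=\tfrac1V\,\#\{i: m\leq\ell_i(\pi)\leq n\}.
\]
In all limits $V\to\infty$ we fix $\rho>0$ and take $N=\lfloor\rho V\rfloor$.

\subsection{Critical density and infinite cycles}

The critical density $\rc\in(0,\infty]$ and its Riemann sums are
\begin{equation}
\rc=\int_{\bbR^d}\frac{\dd k}{\e{\varepsilon(k)}-1},
\qquad
\rcL=\frac1V\sum_{k\in\Lambda^*\setminus\{0\}}\frac1{\e{\varepsilon(k)}-1}.
\end{equation}
Above the critical density we need that
\begin{equation}
\label{R}
\limsup_{V\to\infty}\rcL\leq\rc.
\end{equation}
This is automatic if $d\geq2$, or if $\xi$ is monotone in $|x|$ (Lemma \ref{lemRiemann}).

\begin{theorem}
\label{thm}
Let $\xi$ be as above.
In the case where $d=1$, $\xi$ is not monotone in $|x|$, and $\rho>\rc$, assume also \eqref{R}.
If the integers $n=n(V)$ satisfy $n\to\infty$ and $n/V\to s\in[0,\infty)$, then
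\begin{equation}
\label{main}
\lim_{V\to\infty}E_{\Lambda,N}(\vr_{1,n})=\min(\rho,\rc+s).
\end{equation}
In particular, for all $0<a<b<1$ and $s\geq0$,
\[
\begin{split}
&{\rm(a)}\quad\lim_{V\to\infty}E_{\Lambda,N}(\vr_{1,V^a})=\min(\rho,\rc);\\
&{\rm(b)}\quad\lim_{V\to\infty}E_{\Lambda,N}(\vr_{V^a,V^b})=0;\\
&{\rm(c)}\quad\lim_{V\to\infty}E_{\Lambda,N}(\vr_{V^b,sV})=\min\bigl(s,(\rho-\rc)_+\bigr).
\end{split}
\]
\end{theorem}

Claims (a)--(c) form Theorem 5.1 of \cite{BU1}, and they include the case $\rc=\infty$.
The proviso for $d=1$ is absent from that statement, although \eqref{R} is used in its proof.
It cannot be removed or weakened: if (a)--(c) hold at some $\rho>\rc$, then \eqref{R} holds (Proposition \ref{propnec}), and there exists an admissible $\xi$ that violates \eqref{R} (Proposition \ref{propex}).
So we obtain (a)--(c) in every case where they are true.

\section{Permutations with decreasing cycle weights}
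\label{secproof}

\subsection{Cycle weights and recursion}

We first integrate out the positions.
The result is well known, see e.g.\ \cite[Proposition 3.1]{BU2}.

\begin{lemma}
\label{lemweights}
Under \eqref{expectation}, the probability of $\pi$ is proportional to the product $\prod_\gamma t_{|\gamma|}$ over its cycles $\gamma$, where
\[
t_j=\sum_{k\in\Lambda^*}\varphi(k)^j,
\qquad
\infty>t_1\geq t_2\geq\dots\geq1.
\]
\end{lemma}

\begin{proof}
By Poisson's formula (Lemma \ref{lemPoisson}), $t_1$ is finite and
\begin{equation}
\label{Poisson}
\e{-\xi_\Lambda(x)}=\frac CV\sum_{k\in\Lambda^*}\varphi(k)\,\e{2\pi\ii kx}
\end{equation}
for $x=0$ and for almost every $x$.
Insert this series for each jump in \eqref{expectation}.
Integration over the points of a $j$-cycle forces its $j$ modes to be equal, so the cycle contributes $C^jt_j$.
The total factor $C^N$ does not depend on $\pi$.
The inequalities follow from $0\leq\varphi\leq\varphi(0)=1$.
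\end{proof}

Until the end of Proposition \ref{propmain}, we use nothing about the weights except these inequalities.
Let
\[
Z_n=\frac1{n!}\sum_{\pi\in\caS_n}\prod_\gamma t_{|\gamma|},
\qquad
r_j=\frac{Z_{N-j}}{Z_N},
\]
with $Z_0=1$, and $Z_n=0$ for $n<0$.
The recursion in the next proof is classical (see e.g.\ \cite{EU}), and the identity for the differences is taken from \cite[Lemma 2.1]{Suto3}.

\begin{lemma}
\label{lemrec}
The expected number of points in cycles of length $j$ is $t_jr_j$.
Moreover, $1=r_0\geq r_1\geq\dots\geq0$, and for all $i\geq0$,
\begin{equation}
\label{rec}
(N-i)\,r_i=\sum_{j\geq1}t_j\,r_{i+j}.
\end{equation}
\end{lemma}

\begin{proof}
In $\caS_n$ there are $(n-1)!/(n-j)!$ choices for a $j$-cycle through 1.
The permutations with $\ell_1=j$ therefore have total weight $(n-1)!\,t_jZ_{n-j}$.
For $n=N$ this says that $\ell_1=j$ has probability $t_jr_j/N$, which gives the first claim.
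Summing over $j$ we get
\[
nZ_n=\sum_{j\geq1}t_jZ_{n-j},
\]
which is trivially true for $n\leq0$ as well.
The choice $n=N-i$ yields \eqref{rec}.
Finally, the differences $D_n=Z_n-Z_{n-1}$ satisfy
\[
nD_n=nZ_n-(n-1)Z_{n-1}-Z_{n-1}=\sum_{j\geq1}(t_j-1)D_{n-j}.
\]
Since $D_0=1$ and $t_j\geq1$, they are nonnegative by induction.
\end{proof}

\subsection{The number of points in short cycles}

Let $S_n=t_1r_1+\dots+t_nr_n$ be the expected number of points in cycles of length at most $n$, and let $T_n=t_1+\dots+t_n$.

\begin{proposition}
\label{propmain}
Let $m\geq0$ and $J,K\geq1$ be integers, and $n=m+JK$. Then
\[
\min(N,\,m+T_J)-\frac NK\;\leq\;S_n\;\leq\;\min(N,\,T_n).
\]
\end{proposition}

\begin{proof}
The upper bound is clear from $r_j\leq1$.

The $K$ differences $r_i-r_{i+J}$, for $i=m,\,m+J,\dots,\,n-J$, add up to at most 1.
Choose $i$ among these values such that $r_i-r_{i+J}\leq1/K$.
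Using in turn that $i+J\leq n$, that $t$ decreases, and \eqref{rec} together with the monotonicity of $r$, we find
\[
N-S_n\;\leq\;\sum_{j>J}t_{i+j}\,r_{i+j}\;\leq\;\sum_{j>J}t_j\,r_{i+j}\;\leq\;(N-i)\,r_i-T_J\,r_{i+J}.
\]
By the choice of $i$, we have $(N-i)r_i\leq(N-m)r_{i+J}+N/K$.
Since $r_{i+J}\leq r_m$, it follows that
\begin{equation}
\label{key}
N-S_n\;\leq\;(N-m-T_J)_+\,r_m+\frac NK,
\end{equation}
and $r_m\leq1$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Recall that $E_{\Lambda,N}(\vr_{1,n})=S_n/V$.
Since $t_j/V$ is a Riemann sum of the continuous nonnegative function $\varphi^j$, Fatou's lemma gives, for fixed $J$,
\begin{equation}
\label{Fatou}
\liminf_{V\to\infty}\frac{T_J}V\;\geq\;\rho_J:=\sum_{j=1}^J\int_{\bbR^d}\varphi(k)^j\dd k.
\end{equation}
The numbers $\rho_J$ increase to $\rc$, by summing the geometric series.
Proposition \ref{propmain} with fixed $J,K$, and $m=n-JK$, yields
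\[
\liminf_{V\to\infty}\frac{S_n}V\;\geq\;\min(\rho,\,s+\rho_J)-\frac\rho K.
\]
Letting $J,K\to\infty$ we get the lower bound in \eqref{main}.

Next, separating the mode $k=0$ shows that $T_n\leq n+V\rcL$.
Hence
\[
\frac{S_n}V\;\leq\;\min\Bigl(\rho,\;\rcL+\frac nV\Bigr).
\]
This is the upper bound in \eqref{main}; if $\rho>\rc$ we use \eqref{R}, which holds by Lemma \ref{lemRiemann} or by assumption.
Claims (a)--(c) follow from \eqref{main} by taking differences, the case $s=0$ of (c) being trivial.
\end{proof}

\appendix

\section{Poisson summation and Riemann sums}
\label{appsums}

Both lemmas are routine for Gaussian weights.
We prove them here because our hypotheses include no rate of decay.

\begin{lemma}
\label{lemPoisson}
The series in \eqref{Poisson} converges absolutely, and the identity holds at $x=0$ and almost everywhere.
\end{lemma}

\begin{proof}
Let $f_\delta(x)=\e{-\xi(x)-\delta|x|^2}$ with $\delta>0$.
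Its periodisation is continuous, with Fourier coefficients $\widehat f_\delta(k)/V$.
These are nonnegative, since $\widehat f_\delta$ is the convolution of $C\varphi$ with a Gaussian.
Fej\'er's theorem at the origin gives
\[
\frac1V\sum_{k\in\Lambda^*}\widehat f_\delta(k)=\sum_{y\in\bbZ^d}f_\delta(Ly)\leq\e{-\xi_\Lambda(0)}.
\]
Let $\delta\to0$ and use Fatou's lemma.
We find that the right side $F$ of \eqref{Poisson} converges absolutely, and that $F(0)\leq\e{-\xi_\Lambda(0)}$.
The functions $F$ and $\e{-\xi_\Lambda}$ have the same Fourier coefficients, so they agree almost everywhere.
Each finite partial sum of \eqref{periodise} is then at most $F$ almost everywhere, hence everywhere by continuity.
Thus $\e{-\xi_\Lambda(0)}\leq F(0)$.
\end{proof}

\begin{lemma}
\label{lemRiemann}
If $d\geq2$, or if $\xi$ is monotone in $|x|$, then \eqref{R} holds.
\end{lemma}

\begin{proof}
We can suppose that $\rc<\infty$.
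A coordinate of a jump with density $\e{-\xi}/C$ has the law of a product $R\Theta$ of independent variables, where $R>0$ and $\Theta$ has a density on $[-1,1]$.
Indeed, for $d\geq2$ take for $\Theta$ a coordinate of a uniform point on the unit sphere.
For $d=1$, the density of the jump is a mixture of uniform densities on intervals $[-R,R]$, and we take $\Theta$ uniform.
Then
\[
1-\varphi(k)=\mathbb E\,\omega(|k|R),\qquad\text{where}\quad\omega(v)=1-\mathbb E\cos(2\pi v\Theta).
\]
The function $\omega$ is continuous, positive for $v>0$, of order $v^2$ near 0, and it tends to 1 at infinity.
So it lies between two positive multiples of $\min(1,v^2)$.
Consequently, there is a constant $A$ such that
\begin{equation}
\label{doubling}
1-\varphi(q)\leq A\,(1-\varphi(k))\qquad\text{whenever }|q|\leq(1+\sqrt d)\,|k|.
\end{equation}

Let $u=\varphi/(1-\varphi)$, with $u(0)=0$, and let $\bar q$ be a point of $\Lambda^*$ nearest to $q$.
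Then $\rc=\int u(q)\dd q$ and $\rcL=\int u(\bar q)\dd q$.
If $\bar q\neq0$ we can take $k=\bar q$ in \eqref{doubling}.
It follows that, for all $q$,
\[
u(\bar q)\;\leq\;A\,\varphi(\bar q)\,(1+u(q))\;\leq\;A\,\varphi(\bar q)+A\,u(q).
\]
As $V\to\infty$, both sides converge for every $q\neq0$.
The integral of the right side converges to the integral of its limit, because
\[
\int\varphi(\bar q)\dd q=\frac{\e{-\xi_\Lambda(0)}}C\;\longrightarrow\;\frac1C=\int\varphi(q)\dd q.
\]
Here the first equality is \eqref{Poisson}.
The last one is Fourier inversion at the origin, which is valid for any continuous integrable function with nonnegative transform \cite[Chapter I, Corollary 1.26]{SW}.
The generalised dominated convergence theorem now gives $\rcL\to\rc$.
\end{proof}

\section{The exceptional case in dimension one}
\label{appone}

We check that the proviso in Theorem \ref{thm} is necessary, and that it is not vacuous.

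\begin{proposition}
\label{propnec}
Suppose that {\rm(a)--(c)} hold at some density $\rho>\rc$. Then \eqref{R} holds.
\end{proposition}

\begin{proof}
By (a)--(c) and the monotonicity of $S_n$ in $n$, we have \eqref{main} for all $s>0$.
Fix $0<s<\rho-\rc$ and let $m=\lfloor sV\rfloor$.
From \eqref{key} and \eqref{Fatou},
\[
\rho-\rc-s\;\leq\;(\rho-\rho_J-s)\liminf_{V\to\infty}r_m+\frac\rho K.
\]
Letting $J,K\to\infty$ shows that $r_m\to1$.
Since $r_mT_m\leq S_m$, we get
\begin{equation}
\label{Tm}
\limsup_{V\to\infty}\frac{T_m-m}V\leq\rc.
\end{equation}
Let $\sigma=t_m-1=\sum_{k\neq0}\varphi(k)^m$.
We have $T_m-m\geq T_J-J+(m-J)\sigma$, so that $s\limsup\sigma\leq\rc-\rho_J$ for all $J$.
Thus $\sigma\to0$.
For large $V$,
\[
V\rcL=\sum_{k\neq0}\frac{\varphi(k)+\dots+\varphi(k)^m}{1-\varphi(k)^m}\;\leq\;\frac{T_m-m}{1-\sigma},
\]
and \eqref{R} follows from \eqref{Tm}.
\end{proof}

\begin{proposition}
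\label{propex}
In $d=1$, there exists $\xi$ that satisfies the hypotheses of Section \ref{secmodel}.1, for which $\rc<\infty$ and $\limsup\rcL=\infty$.
\end{proposition}

\begin{proof}
For $h\geq1$, let $L_h=2^{3^h}$ and $w_h=1/(h(h+1))$.
Let $p$ be the convolution of $\e{-\pi x^2}$ with the probability measure $\sum_hw_h(\frac14\delta_{-L_h}+\frac12\delta_0+\frac14\delta_{L_h})$.
Its Fourier transform is
\[
\varphi(k)=\e{-\pi k^2}\bigl(1-\psi(k)\bigr)\geq0,
\qquad
\psi(k)=\sum_{h\geq1}w_h\sin^2(\pi L_hk).
\]
Hence $p\leq p(0)$, and we define $\e{-\xi}=p/p(0)$.
The periodisation of $p$ is bounded and continuous.
Its Fourier series is a Riemann sum with Gaussian decay, so it converges pointwise to $p$ as $L\to\infty$.
All the hypotheses are thus satisfied.

Let $k$ be uniform on $[0,1]$.
Up to a null set, $\sin^2(\pi L_hk)\geq\frac12$ if and only if the binary digits of $k$ in positions $3^h+1$ and $3^h+2$ differ.
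These events are independent and have probability $\frac12$.
The first one to occur has index $h$ with probability $2^{-h}$, in which case $\psi(k)\geq w_h/2$.
Therefore
\[
\int_0^1\frac{\dd k}{\psi(k)}\;\leq\;\sum_{h\geq1}2^{1-h}h(h+1)<\infty.
\]
Since $1-\varphi\geq\psi$ and $\psi$ has period 1, we obtain $\rc\leq\int\e{-\pi k^2}\psi(k)^{-1}\dd k<\infty$.

Now take $L=L_h$ with $h\geq2$.
The terms of index $h$ or more vanish in $\psi(1/L)$, and $L_{h-1}=L^{1/3}$.
Hence $1-\varphi(1/L)\leq\pi L^{-2}+\pi^2L^{-4/3}$.
The single mode $k=1/L$ contributes at least a constant times $L^{1/3}$ to $\rcL$.
\end{proof}

\end{document}
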